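\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Vect}{\operatorname{span}}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{An elementary classification of LDB division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite-dimensional division algebra has the LDB property when left division
is given, up to scalar factors, by a bilinear map. De Seguins Pazzis proved
that such an algebra is isotopic to a Hurwitz algebra or to a purely
inseparable field extension of exponent at most one, and that it is classified
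by a quadratic form.

We give a short proof of these results over an arbitrary field, using only
elementary linear algebra. After a change of coordinates, the algebra has a
unity and satisfies $\overline{x}(xy)=q(x)\,y$. A comparison of $y(xy)$ with
$(xy)y$ shows that $q$ is multiplicative, and a single doubling lemma then
handles all dimensions and all characteristics.
\end{abstract}

\section{Introduction}

We work over a field $\K$, on which no assumption is made. All vector spaces
are finite-dimensional over $\K$.

\subsection{The main concept}

By a division algebra $(A,\star)$ we mean a non-zero vector space equipped with
a bilinear product that has no zero divisors. An \textbf{LDB division algebra}
is a triple $(A,\star,\bullet)$ such that both $(A,\star)$ and $(A,\bullet)$
are division algebras and $x\star(x\bullet y)\in\K y$ for all $x,y$ in $A$.
There is then an anisotropic quadratic form $q$ on $A$, said to be
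\textbf{attached} to it, for which
$$\forall (x,y)\in A^2, \quad x\star(x\bullet y)=q(x)\,y$$
(see Lemma \ref{formlemma}). We call $A$ \textbf{non-degenerate} or
\textbf{degenerate} according to the nature of the polar form
$b(x,y):=q(x+y)-q(x)-q(y)$. These structures were introduced by
de Seguins Pazzis \cite{LLD}, in connection with the minimal rank in
non-reflexive spaces of operators.

Two families of examples are classical.
\begin{itemize}
\item A Hurwitz algebra is an algebra with a two-sided unity $1$ and a
non-degenerate quadratic form $q$ such that $q(xy)=q(x)q(y)$ identically.
When $q$ is anisotropic, the laws $x\star y:=xy$ and
$x\bullet y:=\overline{x}y$, where $\overline{x}:=b(x,1)1-x$, define an LDB
division algebra of \textbf{Hurwitz type}.
\item Suppose that $\K$ has characteristic $2$, and let $\L$ be a finite field
extension of $\K$ whose squares all lie in $\K$. Taking the product of $\L$ for
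both laws gives an LDB division algebra of \textbf{hyper-radicial type}, with
$q(x)=x^2$.
\end{itemize}

\subsection{The main results}

Let $(A,\star,\bullet)$ be an LDB division algebra with attached form $q$.
For linear bijections $f,g : A'\rightarrow A$ and $h : A\rightarrow A'$, the
formulas
\begin{equation}\label{transport}
x\star' y=h\bigl(f(x)\star g(y)\bigr) \quad\text{and}\quad
x\bullet' y=g^{-1}\bigl(f(x)\bullet h^{-1}(y)\bigr)
\end{equation}
give $x\star'(x\bullet' y)=q(f(x))\,y$. Hence they make $A'$ an LDB division
algebra with attached form $q\circ f$.

\begin{Def}
We call $(A,\star,\bullet)$ and $(A',\star',\bullet')$ \textbf{equivalent} if
some triple $(f,g,h)$ satisfies both formulas in \eqref{transport}, and
\textbf{weakly equivalent} if some triple satisfies the first one (that is, if
$\star$ and $\star'$ are isotopic).
\end{Def}

For quadratic forms, $q\simeq q'$ means that $q$ and $q'$ are isometric, and
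they are \textbf{similar} if $q'\simeq\lambda q$ for some $\lambda\in\K^*$.
Our purpose is to give a new proof of the three main theorems of \cite{LDB}.

\begin{theo}[The non-degenerate case]\label{nondegtheo}
Let $A$ be a non-degenerate LDB division algebra. Then $\dim A\in\{1,2,4,8\}$,
and there is an LDB division algebra of Hurwitz type that is weakly equivalent
to $A$. If the form attached to $A$ takes the value $1$, there is one that is
equivalent to $A$.
\end{theo}

\begin{theo}[The degenerate case]\label{degtheo}
Let $A$ be a degenerate LDB division algebra. Then there is an LDB division
algebra of hyper-radicial type that is weakly equivalent to $A$. If the form
attached to $A$ takes the value $1$, there is one that is equivalent to $A$.
\end{theo}

\begin{theo}[Classification]\label{classtheo}
Let $A$ and $A'$ be LDB division algebras, with attached forms $q$ and $q'$.
Equivalence of $A$ and $A'$ amounts to $q\simeq q'$, and weak equivalence
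amounts to the similarity of $q$ and $q'$.
\end{theo}

\subsection{Proof strategy}

The proof in \cite{LDB} first produces a left unity, by a study of reflections
in a space of operators on $A^2$. It goes on with the structure theory of
Clifford algebras, the Skolem--Noether theorem, discriminants and Arf
invariants. Degenerate algebras are treated apart, and dimensions $4$ and $8$
each require one argument in characteristic $2$ and another in the remaining
characteristics.

Here, we produce a \emph{two-sided} unity, which takes one change of
coordinates and one polarization (Section \ref{reductionsection}). The central
step is to show that $q$ is then multiplicative (Section \ref{multsection}).
In the non-degenerate case, this says that $A$ is a Hurwitz algebra. In the
degenerate case, $q$ turns out to be a ring embedding of $A$ into $\K$
(Section \ref{structuresection}). The bound on the dimension and the
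classification (Section \ref{classsection}) are obtained by doubling
subalgebras. We allow doubling along \emph{any} vector outside of \emph{any}
subalgebra, and this is what removes the case distinctions.

The closest work besides \cite{LDB} is that of Darp\"o and P\'erez Izquierdo
\cite[Section 2]{DPI}. They show that a division algebra whose set of non-zero
left multiplications is closed under inversion is isotopic to an alternative
algebra. Their argument rests on the theorem that one-sided alternative division
algebras are alternative, which is due to Skornyakov \cite{Skornyakov} and, in
characteristic $2$ under an additional identity, to San Soucie \cite{SanSoucie}
(see also Albert \cite{AlbertRight}). After our Section \ref{reductionsection},
one could conclude from those results and the structure theory of alternative
and Hurwitz algebras. The computation in Proposition \ref{multprop} makes this
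detour unnecessary.

Several of the ideas below are classical. The passage to a unital isotope is the
device of Albert \cite{Albert} and Kaplansky \cite{Kaplansky}. Once $q$ is known
to be multiplicative, what remains is covered by the theorems of Kaplansky
\cite{Kaplansky} and Jacobson \cite{Jacobson} on composition algebras
(see \cite[Chapter 1]{SV} for Hurwitz algebras in every characteristic).
Sections \ref{structuresection} and \ref{classsection} adapt the Cayley--Dickson
arguments found there, together with Witt's use of reflections. A non-orthogonal
doubling of purely inseparable subfields appears in Garibaldi and Petersson
\cite[Section 4]{GP}. None of the cited results is assumed: everything we need
is proved below.

\subsection{Additional notation}

In an LDB division algebra, we write $L_x : y\mapsto x\star y$ and
$M_x : y\mapsto x\bullet y$. For a subspace $B$, we denote by $B^\bot$ its
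orthogonal with respect to $b$. We shall twice use the fact that an
endomorphism for which every non-zero vector is an eigenvector is a scalar
multiple of the identity.

\section{The reduction to normalized LDB division algebras}
\label{reductionsection}

\subsection{The attached quadratic form}

We begin with two basic facts from \cite[Section 5]{LLD}.

\begin{lemma}\label{formlemma}
Let $(A,\star,\bullet)$ be an LDB division algebra.
\begin{enumerate}[(a)]
\item There is an anisotropic quadratic form $q$ on $A$ such that
$L_xM_x=M_xL_x=q(x)\id_A$ for all $x\in A$.
\item If $(A,\star,\bullet')$ is also an LDB division algebra, its attached
form $q'$ equals $\lambda q$ for some $\lambda\in\K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every non-zero vector is an eigenvector of $L_xM_x$, so
$L_xM_x=q(x)\id_A$ for a scalar $q(x)$. The matrix entries of $L_xM_x$ are
quadratic forms in $x$, and hence so is $q$. For $x\neq0$, both $L_x$ and $M_x$
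are invertible, whence $q(x)\neq0$ and $M_x=q(x)L_x^{-1}$.

(b) Fix $y\neq0$, and consider the linear bijections
$\alpha : x\mapsto x\bullet y$ and $\alpha' : x\mapsto x\bullet' y$.
For $x\neq0$, we have $\alpha(x)=q(x)L_x^{-1}(y)$ and
$\alpha'(x)=q'(x)L_x^{-1}(y)$. Thus $x$ is an eigenvector of
$\alpha^{-1}\alpha'$ for the eigenvalue $q'(x)/q(x)$, and this ratio is
therefore constant.
\end{proof}

\subsection{Normalization}

\begin{Def}
An LDB division algebra is \textbf{normalized} when $\star$ has a two-sided
unity $1$ with $q(1)=1$, and $x\bullet y=\overline{x}\star y$ for all $x,y$.
Here, the \textbf{conjugate} of $x$ is $\overline{x}:=t(x)1-x$, where
$t(x):=b(x,1)$.
\end{Def}

\begin{lemma}[Normalization lemma]\label{normlemma}
If the form attached to an LDB division algebra $A$ takes the value $1$, then
$A$ is equivalent to a normalized LDB division algebra.
\end{lemma}

\begin{proof}
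Choose $e\in A$ with $q(e)=1$, and let $R$ be the bijection
$x\mapsto x\star e$. Define $\star'$ and $\bullet'$ on $A$ by
\eqref{transport}, with $f=\id_A$, $g=L_e^{-1}R$ and $h=R^{-1}$. The attached
form is still $q$. Since $g(e)=e$, we have
$$x\star' e=R^{-1}(x\star e)=x \quad\text{and}\quad
e\star' y=R^{-1}L_eL_e^{-1}R(y)=y.$$
For the new laws we thus have $L'_e=\id_A$, and then $M'_e=\id_A$ because
$q(e)=1$. Polarizing $L'_xM'_x=q(x)\id_A$ at the pair $(x,e)$ gives
$L'_x+M'_x=b(x,e)\id_A$, that is, $M'_x=L'_{\overline{x}}$.
\end{proof}

In a normalized algebra, we write $xy$ for $x\star y$ and we identify $\K$ with
$\K1$. Conjugation is a linear involution that fixes the scalars. By Lemma
\ref{formlemma}, for all $x,y$,
\begin{equation}\label{basic}
\overline{x}(xy)=x(\overline{x}y)=q(x)\,y.
\end{equation}
Polarizing in $x$, and then taking $y=1$, we obtain for all $x,y,z$
\begin{align}
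\overline{x}(zy)+\overline{z}(xy)&=b(x,z)\,y, \label{polar}\\
\overline{x}z+\overline{z}x&=b(x,z). \label{polar1}
\end{align}
Subalgebras are required to contain $1$, so they are stable under conjugation.
Note that if $c$ is a non-zero element of a subalgebra $B$, then $Bc=B$, since
right multiplication by $c$ is injective.

\section{The multiplicativity of the attached form}\label{multsection}

In this section, $A$ is a normalized LDB division algebra.

\subsection{Doubling a subalgebra}

\begin{lemma}[Doubling lemma]\label{doubling}
Let $B$ be a subalgebra of $A$, let $u\in A\setminus B$, and set $C:=B+uB$.
\begin{enumerate}[(a)]
\item The sum is direct, and $C$ is a subalgebra of dimension $2\dim B$.
\item Let $\varphi$ be a linear map from $C$ to a normalized LDB division
algebra. Assume that $\varphi$ preserves the quadratic forms, that
$\varphi(1)=1$, and that $\varphi(xc)=\varphi(x)\varphi(c)$ for all
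$x\in B\cup\{u\}$ and $c\in B$. Then $\varphi$ is an algebra homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a,c\in B$ and $c\neq0$, then $a=dc$ for some $d\in B$, and
$a+uc=(d+u)c\neq0$. Hence the sum is direct and $\dim C=2\dim B$.

For $a,c\in B$ and $x\in C$, identities \eqref{basic}, \eqref{polar} and
\eqref{polar1} give, respectively,
\begin{align}
\overline{u}(a+uc)&=t(u)\,a+q(u)\,c-ua, \label{d1}\\
x(uc)&=b(\overline{x},u)\,c-\overline{u}(\overline{x}c), \label{d2}\\
xc&=b(\overline{x},c)-\overline{c}\,\overline{x}. \label{d3}
\end{align}
Starting from $BB\subset B$ and $uB\subset C$, and noting that $C$ is stable
under conjugation, we deduce in turn:
\begin{itemize}
\item $\overline{u}\,C\subset C$, by \eqref{d1};
\item $B(uB)\subset C$, by \eqref{d2} with $x\in B$, and hence $BC\subset C$;
\item $CB\subset C$, by \eqref{d3};
\item $C(uB)\subset C$, by \eqref{d2} with $x\in C$, and hence $CC\subset C$.
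\end{itemize}
This proves (a).

In (b), the map $\varphi$ preserves $q$, $b$, $t$ and conjugation, and formulas
\eqref{d1}--\eqref{d3} hold in the target algebra for
$\varphi(a),\varphi(c),\varphi(u),\varphi(x)$. The same four steps therefore
show that $\varphi(xy)=\varphi(x)\varphi(y)$ for $(x,y)$ in
$\{\overline{u}\}\times C$, then in $B\times C$, then in $C\times B$, and
finally in $C\times C$.
\end{proof}

\subsection{The key proposition}

\begin{prop}\label{multprop}
For all $x,y$ in $A$, one has $q(xy)=q(x)q(y)$.
\end{prop}

\begin{proof}
This is clear if $y\in\K$, so assume that $y\notin\K$. The two-dimensional
subalgebra $B:=\K+\K y$ is then a field. By \eqref{basic}, each $w\in B$
satisfies $w^2-t(w)w+q(w)=0$. Hence $q$ restricts to the norm of the quadratic
extension $B/\K$, which settles the case $x\in B$.

Assume now that $x\notin B$, and set $z:=xy$. By Lemma \ref{doubling}, the
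vectors $1,y,x,z$ are linearly independent. From \eqref{polar1} and
\eqref{basic}, we find for all $u,v$ in $A$ that
$$u(\overline{v}u)=u\bigl(b(u,v)-\overline{u}v\bigr)=b(u,v)\,u-q(u)\,v.$$
We apply this to $(u,v)=(y,\overline{x})$ and to $(u,v)=(z,x)$, remembering that
$\overline{x}z=q(x)y$. Modulo $\Vect(1,y,z)$, the outcome is
$$yz=y(xy)\equiv q(y)\,x \quad\text{and}\quad
q(x)\,zy=z(\overline{x}z)\equiv -q(z)\,x.$$
On the other hand, \eqref{polar1} gives
$yz+zy=t(y)z+t(z)y-b(y,z)\equiv0$. Therefore
$$\bigl(q(x)q(y)-q(z)\bigr)\,x\equiv q(x)\,(yz+zy)\equiv 0.$$
As $x\notin\Vect(1,y,z)$, we conclude that $q(z)=q(x)q(y)$.
\end{proof}

Polarizing in $x$ yields $b(xy,zy)=b(x,z)\,q(y)$. If $B$ is a subalgebra,
$w\in B^\bot$ and $c\in B\setminus\{0\}$, it follows that $wc$ is orthogonal to
$Bc=B$. Thus, for every subalgebra $B$,
\begin{equation}\label{stable}
B^\bot B\subset B^\bot.
\end{equation}

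\section{The structure of LDB division algebras}\label{structuresection}

Here we prove Theorems \ref{nondegtheo} and \ref{degtheo}. Multiplying $\bullet$
by $\lambda\in\K^*$ multiplies $q$ by $\lambda$ and does not affect the weak
equivalence class. In both theorems we may thus assume that $q$ takes the value
$1$, and then, by Lemma \ref{normlemma}, that $A$ is normalized. We will see
that $A$ itself is of the required type.

\subsection{Degenerate algebras}

Assume that $A^\bot$ contains a non-zero vector $r$. By \eqref{stable}, we have
$A=rA\subset A^\bot$, so $b=0$. In particular $2=b(1,1)=0$ in $\K$.

The map $q : A\rightarrow\K$ is now additive, and it is injective because it is
anisotropic. Being multiplicative too, it embeds $A$ as a subring of $\K$.
Hence $A$ is commutative and associative, and so it is a field. Finally,
$\overline{x}=-x=x$ for all $x$, whence $x^2=q(x)\in\K$ and $\bullet=\star$.
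Thus $A$ is of hyper-radicial type, and Theorem \ref{degtheo} is proved.

\subsection{Non-degenerate algebras}

Assume that $b$ is non-degenerate. By Proposition \ref{multprop}, $A$ is of
Hurwitz type. Only its dimension remains to be found.

\begin{lemma}\label{descent}
Let $B\subsetneq C$ be subalgebras of $A$.
\begin{enumerate}[(a)]
\item The algebra $B$ is associative.
\item If $C$ is associative, then $B$ is commutative.
\item If $C$ is commutative, then conjugation is the identity on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in B^\bot$ and $a,c\in B$. As $\overline{w}=-w$, identities
\eqref{polar1} and \eqref{polar} read $\overline{a}w=wa$ and
$\overline{a}(wc)=w(ac)$. By \eqref{stable}, the first of these also applies to
$wc$ in place of $w$. Hence
\begin{equation}\label{module}
\forall w\in B^\bot, \ \forall (a,c)\in B^2, \quad w(ac)=(wc)a.
\end{equation}
Since $\dim B<\dim C$, we can pick a non-zero vector $v\in C\cap B^\bot$.
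For $a,c,d$ in $B$, applying \eqref{module} to $v$ and to $vd$ gives
$$v\bigl((ac)d\bigr)=(vd)(ac)=\bigl((vd)c\bigr)a=\bigl(v(cd)\bigr)a
=v\bigl(a(cd)\bigr).$$
If $C$ is associative, then $v(ac)=(vc)a=v(ca)$. If $C$ is commutative, then
$\overline{a}v=va=av$. Cancelling $v$ yields the three statements.
\end{proof}

Suppose that $\dim A>1$. Then some $x\in A$ satisfies $\overline{x}\neq x$: take
any $x\notin\K$ if the characteristic is not $2$, and any $x$ with
$b(x,1)\neq0$ otherwise. Repeated use of Lemma \ref{doubling} gives a chain of
subalgebras
$$\K+\K x=B_1\subset B_2\subset\cdots\subset B_k=A,
\quad\text{with}\quad \dim B_i=2^i.$$
If $k\geq4$, Lemma \ref{descent} shows successively that $B_3$ is associative,
that $B_2$ is commutative, and that conjugation is the identity on $B_1$. This
contradicts the choice of $x$. Hence $k\leq3$, and Theorem \ref{nondegtheo} is
proved.

\section{The classification by quadratic forms}\label{classsection}

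\subsection{Extending isometries}

For anisotropic forms, Witt's extension theorem has a short proof that is valid
even when the polar form is degenerate.

\begin{lemma}\label{witt}
Let $(V,q)$ and $(V',q')$ be isometric anisotropic quadratic spaces, and let $W$
be a subspace of $V$. Every linear map $\varphi : W\rightarrow V'$ that
preserves the quadratic forms extends to an isometry from $V$ onto $V'$.
\end{lemma}

\begin{proof}
Choose an isometry $\psi : V\rightarrow V'$ for which the subspace
$W_0:=\{w\in W : \psi(w)=\varphi(w)\}$ has the largest possible dimension.
Suppose that there exists $w\in W\setminus W_0$, and set
$d:=\psi(w)-\varphi(w)$. Then $q'(d)\neq0$, and the reflection
$s : v\mapsto v-q'(d)^{-1}b'(v,d)\,d$ is an isometry of $V'$. We have
$$b'(\psi(w),d)=2q(w)-b'(\psi(w),\varphi(w))=q'(d),$$
so $s(\psi(w))=\varphi(w)$. For $w_0\in W_0$, we have
$b'(\psi(w_0),d)=b(w_0,w)-b(w_0,w)=0$, so $s(\psi(w_0))=\varphi(w_0)$.
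Thus $s\circ\psi$ agrees with $\varphi$ on $W_0+\K w$, a contradiction.
\end{proof}

\begin{prop}\label{isoprop}
Let $A$ and $A'$ be normalized LDB division algebras with $q\simeq q'$. Then
some isometry $\psi : A\rightarrow A'$ is an algebra isomorphism.
\end{prop}

\begin{proof}
Consider the pairs $(B,\psi)$ in which $B$ is a subalgebra of $A$ and
$\psi : A\rightarrow A'$ is an isometry that maps $1$ to $1$ and is
multiplicative on $B$. By Lemma \ref{witt}, there is such a pair with $B=\K$.
Take one with $\dim B$ maximal, and suppose that there exists
$u\in A\setminus B$. Define a linear map on $C:=B\oplus uB$ by
$$\varphi(a+uc):=\psi(a)+\psi(u)\psi(c) \qquad (a,c\in B).$$
If $c\neq0$, write $a=dc$ with $d\in B$. Then $a+uc=(d+u)c$, and its image is
$\psi(d+u)\psi(c)$. By Proposition \ref{multprop}, the quadratic forms take the
value $q(d+u)q(c)$ on both vectors. As $\varphi$ agrees with $\psi$ on $B$, we
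see that $\varphi$ preserves the quadratic forms on the whole of $C$.

By Lemma \ref{doubling}, $C$ is a subalgebra and $\varphi$ is multiplicative on
it. By Lemma \ref{witt}, $\varphi$ extends to an isometry from $A$ onto $A'$.
This contradicts the maximality of $\dim B$. Hence $B=A$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{classtheo}}

If $A$ and $A'$ are equivalent, then $q'=q\circ f$ with $f$ as in
\eqref{transport}, so $q\simeq q'$. Conversely, assume that $q\simeq q'$.
Multiplying $\bullet$ and $\bullet'$ by the same non-zero scalar does not affect
the validity of \eqref{transport}, so we may assume that both forms take the
value $1$. By Lemma \ref{normlemma}, we may further assume that both algebras
are normalized. The isomorphism $\psi$ of Proposition \ref{isoprop} preserves
the unity and the quadratic form, and hence it commutes with conjugation.
Therefore \eqref{transport} holds with $f=g=\psi^{-1}$ and $h=\psi$.

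If $q'\simeq\lambda q$ with $\lambda\in\K^*$, what we have just proved shows
that $A'$ is equivalent to $(A,\star,\lambda\bullet)$, and so it is weakly
equivalent to $A$. Conversely, assume that the first formula in
\eqref{transport} holds. The second one then defines a law $\bullet''$ such that
$(A',\star',\bullet'')$ is an LDB division algebra with attached form
$q\circ f$. By Lemma \ref{formlemma}(b), $q'$ is a non-zero scalar multiple of
$q\circ f$, so $q$ and $q'$ are similar. This proves Theorem \ref{classtheo}.

\end{document}
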